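\documentclass[a4paper,12pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathsf P}
\newcommand{\E}{\mathsf E\,}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\D}{HD}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\as}{\mathrm{a.s.}}
\newcommand{\gd}[1]{\left\Vert #1\right\Vert_g}

\title[A short proof of the rate for the approximated depth]{A short proof of the uniform convergence rate for the approximated halfspace depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The halfspace depth is commonly approximated by a minimum over $n$ random directions. Nagy, Dyckerhoff and Mozharovskyi bounded the uniform error of this approximation almost surely, including a term of iterated logarithmic order, by appealing to Janson's theorem on maximal spacings. We give a self-contained proof of their bound, with the same constant, that takes about a page. One non-negative supermartingale is compared with its own integral over one box. The proof uses no covering theorem, net, subsequence or Borel--Cantelli lemma. It also provides an explicit error bound that holds, with a prescribed probability, for all $n$ simultaneously.
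\end{abstract}

\maketitle

\section{Introduction}

The halfspace depth of Tukey \cite{Tukey} measures how central a point of $\R^d$ is with respect to a probability distribution. It is an infimum over all directions, and is expensive to compute unless $d$ is small. A popular remedy, due to Dyckerhoff \cite{Dyckerhoff} and Cuesta-Albertos and Nieto-Reyes \cite{CN}, is to inspect only $n$ directions drawn at random. The pointwise accuracy of this procedure in high dimensions is studied in \cite{BLO}. Its uniform accuracy in a fixed dimension is the subject of the main theorem of Nagy, Dyckerhoff and Mozharovskyi \cite[Theorems~1 and~2]{NDM}.

The proof in \cite{NDM} has two parts. The first is a brief deterministic bound on the error in terms of the largest spherical cap that contains none of the directions. The second, which carries the difficulty, is the almost sure behaviour of that cap. It is quoted from Janson \cite{Janson86,Janson87}, whose results extend those of Devroye \cite{Devroye} for an interval. Only an upper bound on the cap is required. The shortest argument for such a bound that we know of is the one in \cite{ACF}, modelled on Janson's and written for Euclidean domains. There, for each $n$ the domain is covered by a net whose mesh is tuned to $n$, and a union bound gives a tail estimate. That estimate is not summable in $n$. The Borel--Cantelli lemma is therefore applied along a subsequence growing like $e^{\sqrt k}$, and the remaining sample sizes are recovered by interpolation.

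Here we keep the first part and replace the second. To each cap we attach a bet that no direction will ever fall into it, and we average these bets over all caps. The average is a non-negative supermartingale, so it stays bounded. A large empty cap contains many slightly smaller empty caps, so it makes the average large. Comparing these two facts proves the theorem for all sample sizes at once. The only geometry involved is the triangle inequality and the concavity of the sine.

The ingredients have a history. Averaging martingales over a parameter is the method of mixtures of Ville \cite{Ville} and Robbins \cite{Robbins}. Iterated logarithm bounds for the minimum of uniform variables, which correspond to caps with one fixed centre, are treated by Robbins and Siegmund \cite{RS}. Martingales obtained by integrating over uncovered points are familiar from Kahane's work on random coverings \cite{Kahane}. Shrinking an empty ball in order to move its centre is also the starting point of net arguments \cite{ACF,ReznikovSaff}. What we add is the observation that a single mixture over centres and sizes already gives Janson's constant.

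Section~\ref{section:notation} sets up the notation, and Section~\ref{section:main} states the main theorem together with its finite-sample version. Spherically symmetric distributions are considered in Section~\ref{section:spherical}, and Section~\ref{section:discussion} collects some final comments. The whole proof of the main theorem is in Appendix~\ref{appendix:main}. Appendix~\ref{appendix:spherical} concerns only the complementary results of Section~\ref{section:spherical}.

\section{Halfspace depth and random directions}\label{section:notation}

Throughout, $d\geq2$. The unit sphere $\Sph$ of $\R^d$ carries the geodesic distance $\gd{u-v}=\arccos\langle u,v\rangle$ and the uniform probability measure $\sigma$. The closed cap $B(u,\theta)$ with centre $u$ and radius $\theta\in[0,\pi]$ has measure
\[
a_d(\theta)=\frac{\Gamma(d/2)}{\Gamma((d-1)/2)\sqrt\pi}\int_0^\theta(\sin y)^{d-2}\dd y .
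\]
The function $a_d$ is an increasing bijection of $[0,\pi]$ onto $[0,1]$. Concavity gives $\sin(\lambda y)\geq\lambda\sin y$ for $\lambda\in[0,1]$ and $y\in[0,\pi]$. Hence, by a change of variables,
\begin{equation}\label{scaling}
a_d(\lambda\theta)\geq\lambda^{d-1}a_d(\theta)\qquad\mbox{for }\lambda\in[0,1],\ \theta\in[0,\pi].
\end{equation}

Let $X$ be a random vector in $\R^d$ with distribution $P$, and let $U_1,U_2,\dots$ be independent directions with distribution $\sigma$. Put $\varphi_x(u)=\PP(\langle u,X\rangle\leq\langle u,x\rangle)$. The \emph{halfspace depth} of $x\in\R^d$ and its approximation are
\[
\D(x)=\inf_{u\in\Sph}\varphi_x(u),\qquad \D_n(x)=\min_{i\leq n}\varphi_x(U_i)\geq \D(x).
\]
The uniform error on a non-empty set $C\subset\R^d$, and the radius of the largest cap with no direction in its interior, are denoted by
\[
\Delta_n(C)=\sup_{x\in C}\left(\D_n(x)-\D(x)\right),\qquad S_n=\max_{u\in\Sph}\min_{i\leq n}\gd{u-U_i}.
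\]

\section{Rates of approximation: Main results}\label{section:main}

Suppose that $\delta\colon[0,\pi]\to[0,\infty)$ is non-decreasing, and that
\begin{equation}\label{modulus}
\left\vert\varphi_x(u)-\varphi_x(v)\right\vert\leq\delta\left(\gd{u-v}\right)\qquad\mbox{for all }x\in C\mbox{ and }u,v\in\Sph .
\end{equation}
We write $\delta^{-1}(y)=\inf\{\theta\colon\delta(\theta)\geq y\}$, which is the usual inverse whenever that exists. The following result is proved in Appendix~\ref{appendix:rate}.

\begin{theorem}[Nagy, Dyckerhoff and Mozharovskyi]\label{theorem:rate}
If $P$, $C$ and $\delta$ satisfy \eqref{modulus}, then
\[
\limsup_{n\to\infty}\frac{n\,a_d\left(\delta^{-1}(\Delta_n(C))\right)-\log n}{\log\log n}\leq d\quad\as
\]
\end{theorem}

The choice $\delta(\theta)=L\theta$ gives Theorem~1 of \cite{NDM}. Taking for $\delta$ the minimal modulus of continuity of the family $\{\varphi_x\colon x\in C\}$ gives Theorem~2 of that paper.

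A statement about an upper limit guarantees nothing for a given $n$. Our proof does, at no extra cost; see Appendix~\ref{appendix:finite}.

\begin{theorem}\label{theorem:finite}
For $\alpha,\varepsilon\in(0,1]$ let $\tau_n$ be the unique solution $t>d+1$ of
\[
\frac{e^{t-d}}{t^{d-1}}=\frac{n\,(\log(en))^{1+\varepsilon}}{\varepsilon\,\alpha}.
\]
With probability at least $1-\alpha$, we have $n\,a_d(S_n)<\tau_n$ for all $n\geq1$. On that event,
\[
\Delta_n(C)\leq\delta\left(a_d^{-1}\left(\min\{1,\tau_n/n\}\right)\right)
\]
for all $n\geq1$ and all $P$, $C$ and $\delta$ that satisfy \eqref{modulus}.
\end{theorem}

For fixed $\alpha$ and $\varepsilon$ one has $\tau_n=\log n+(d+\varepsilon)\log\log n+O(1)$.

\section{Application to spherically symmetric distributions}\label{section:spherical}

Let $P$ have a density that is a non-increasing function of $\Vert x\Vert$. All the projections $\langle u,X\rangle$, $u\in\Sph$, then share one distribution function $F$. Following \cite{NDM}, consider the tight modulus
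\[
\delta_F(\theta)=\sup_{y\geq0}\left(F(y)-F(y\cos\theta)\right),\qquad\theta\in[0,\pi].
\]
In this model the rate of Theorem~\ref{theorem:rate} is sharp up to the coefficient of $\log\log n$ \cite[Theorems~6 and~7]{NDM}. In \cite{NDM} this is again derived from Janson's theorem. For completeness, Appendix~\ref{appendix:spherical} gives a direct proof. Its lower bound is a standard second moment argument, in the spirit of Hall \cite{Hall}, and we claim no novelty for it.

\begin{theorem}\label{theorem:spherical}
For $P$ as above, $\Delta_n(\R^d)=\delta_F(S_n)$, and $\delta_F(\theta)\leq(1-\cos\theta)/2$ for $\theta\in[0,\pi/2]$. Almost surely, the lower and the upper limit of
\[
\frac{n\,a_d\left(\delta_F^{-1}(\Delta_n(\R^d))\right)-\log n}{\log\log n}
\]
both lie in $[d-2,d]$.
\end{theorem}

\begin{example}
Take $d=3$, so that $a_3(\theta)=(1-\cos\theta)/2$. For $n=10^4$, $\alpha=0.05$ and $\varepsilon=1$ we get $\tau_n<26.5$. By Theorems~\ref{theorem:finite} and~\ref{theorem:spherical}, with probability at least $0.95$ the error $\Delta_n(\R^3)$ is below $0.00265$ for every $P$ considered in this section. The corresponding entry of \cite[Table~1]{NDM} is $0.00159$. That figure comes from treating the limit as if it had been reached, and has no confidence level attached.
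\end{example}

\section{Discussion}\label{section:discussion}

The other upper bounds of \cite{NDM}, including those for affine images and for the projection depth, depend on the directions only through $S_n$. They use Janson's theorem only through inequality \eqref{spacing} below, so Appendix~\ref{appendix:rate} can replace that citation there as well. We do not recover the finer parts of Janson's work, such as the limit distribution of $S_n$ or the fact that \eqref{spacing} is an equality. Theorem~\ref{theorem:rate} does not need them.

The proof makes little use of independence. Suppose only that, for some $\kappa\in(0,1]$, the conditional distribution of each direction given the previous ones is at least $\kappa\sigma$. This covers adaptive searches that draw a uniform direction with probability $\kappa$ at every step. With $e^{\kappa ns}$ in place of $e^{ns}$, formula \eqref{mixture} below still defines a supermartingale. The same computation then gives Theorem~\ref{theorem:rate} with $\kappa n\,a_d$ in place of $n\,a_d$.

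\appendix

\section{Proofs of the main results}\label{appendix:main}

We use one standard fact, the maximal inequality of Ville \cite{Ville}. If $(M_n)_{n\geq0}$ is a non-negative supermartingale with $M_0=1$, then
\begin{equation}\label{Ville}
\PP\left(M_n\geq1/\alpha\mbox{ for some }n\right)\leq\alpha\qquad\mbox{for all }\alpha>0 .
\end{equation}
It is Markov's inequality for the process stopped when it first reaches $1/\alpha$. In particular, $\sup_nM_n<\infty$ almost surely.

\subsection{Proof of Theorem~\ref{theorem:rate}}\label{appendix:rate}

We begin as in \cite{NDM}. Every $u\in\Sph$ is within distance $S_n$ of one of $U_1,\dots,U_n$, so \eqref{modulus} gives $\D_n(x)\leq\varphi_x(u)+\delta(S_n)$ for $x\in C$. Taking the infimum over $u$ yields
\begin{equation}\label{reduction}
\Delta_n(C)\leq\delta(S_n).
\end{equation}
Thus $\delta^{-1}(\Delta_n(C))\leq S_n$, and it suffices to prove that
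\begin{equation}\label{spacing}
\limsup_{n\to\infty}\frac{n\,a_d(S_n)-\log n}{\log\log n}\leq d\quad\as
\end{equation}

\medskip\noindent\emph{The supermartingale.}
Fix $\varepsilon>0$. Let $A_n(v)=\min_{i\leq n}a_d(\gd{v-U_i})$ be the measure of the largest empty cap centred at $v$, with $A_0(v)=1$. Define
\begin{equation}\label{mixture}
M_n=\int_{\Sph}\int_0^1e^{ns}\,\I\left[A_n(v)\geq s\right]w(s)\dd s\dd\sigma(v),\qquad w(s)=\frac{\varepsilon}{s\,(\log(e/s))^{1+\varepsilon}}.
\end{equation}
The function $w$ is a probability density on $(0,1]$, so $M_0=1$. Each new direction misses a given cap of measure $s$ with probability $1-s$, and $e^s(1-s)\leq1$. Hence for fixed $(v,s)$ the integrand is a non-negative supermartingale. By Tonelli's theorem, so is $M_n$.

\medskip\noindent\emph{The box.}
We claim that for all $n\geq1$ and $t\geq d+1$,
\begin{equation}\label{key}
n\,a_d(S_n)\geq t\qquad\mbox{implies}\qquad M_n\geq\frac{\varepsilon\,e^{t-d}}{n\,t^{d-1}\,(\log(en))^{1+\varepsilon}}.
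\end{equation}
Let $u$ attain the maximum in the definition of $S_n$, and restrict the integral \eqref{mixture} to
\[
v\in B(u,S_n/t),\qquad \frac{t-d}{n}\leq s\leq\frac{t-d+1}{n}.
\]
Here $1/n\leq s\leq t/n\leq1$. The triangle inequality, \eqref{scaling} and Bernoulli's inequality show that on this box
\[
A_n(v)\geq a_d\left(\left(1-\frac1t\right)S_n\right)\geq\left(1-\frac1t\right)^{d-1}\frac tn\geq\frac{t-d+1}{n}\geq s ,
\]
so the indicator in \eqref{mixture} equals one. By \eqref{scaling} again, the cap $B(u,S_n/t)$ has measure at least $t^{2-d}/n$. The range of $s$ has length $1/n$. Bounding $e^{ns}$ and $w(s)$ from below on that range, we obtain
\[
M_n\geq\frac{t^{2-d}}{n}\cdot\frac1n\cdot e^{t-d}\cdot\frac{\varepsilon\,n}{t\,(\log(en))^{1+\varepsilon}},
\]
which is \eqref{key}.

\medskip\noindent\emph{Conclusion.}
For $t=\log n+(d+2\varepsilon)\log\log n$, the lower bound in \eqref{key} is asymptotic to $\varepsilon e^{-d}(\log n)^\varepsilon$, and so tends to infinity. But $M_n$ is almost surely bounded. Therefore, almost surely,
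\[
n\,a_d(S_n)<\log n+(d+2\varepsilon)\log\log n\qquad\mbox{for all large }n.
\]
Letting $\varepsilon\to0$ along a sequence proves \eqref{spacing}. \qed

\begin{remark}
The constant $d$ can be read off the box. Apart from a factor $1/n$, locating the centre of the cap costs $t^{d-2}$, and locating its size costs $t$. The integrability of $w$ costs $(\log n)^{1+\varepsilon}$. Since $t\sim\log n$, the exponents add up to $d+\varepsilon$.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem:finite}}\label{appendix:finite}

The function $e^{t-d}t^{1-d}$ increases to infinity on $[d+1,\infty)$ from a value below one, so $\tau_n$ is well defined. By \eqref{key}, the inequality $n\,a_d(S_n)\geq\tau_n$ implies $M_n\geq1/\alpha$. Now apply \eqref{Ville} and \eqref{reduction}. \qed

\section{Proof of Theorem~\ref{theorem:spherical}}\label{appendix:spherical}

\subsection{Reduction to the largest cap}

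We argue as in \cite{NDM}. We have $\varphi_x(u)=F(\langle u,x\rangle)$ and $F(-y)=1-F(y)$. For $x=-yv$ with $y\geq0$ and $v\in\Sph$ it follows that
\[
\D_n(x)-\D(x)=F(y)-F\Big(y\cos\min_{i\leq n}\gd{v-U_i}\Big).
\]
Taking the supremum over $y$ and $v$ gives $\Delta_n(\R^d)=\delta_F(S_n)$.

The density of $F$ is non-increasing on $[0,\infty)$, so $F$ is concave there. For $\theta\in[0,\pi/2]$ this gives
\[
F(y)-F(y\cos\theta)\leq(1-\cos\theta)(F(y)-F(0))\leq(1-\cos\theta)/2 .
\]
For $\theta\in(0,\pi/2)$ the left-hand side is continuous in $y$, vanishes at $0$ and at infinity, and is not identically zero. It thus has a positive maximum at some $y>0$. By concavity $F$ is strictly increasing on $[0,y\cos\theta]$, so $\delta_F(\theta')>\delta_F(\theta)>0$ for all $\theta'>\theta$. Consequently $\delta_F^{-1}(\Delta_n(\R^d))=S_n$ as soon as $S_n<\pi/2$. In view of \eqref{spacing}, it remains to show that
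\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{n\,a_d(S_n)-\log n}{\log\log n}\geq d-2\quad\as
\end{equation}

\subsection{The lower bound}

Fix $\varepsilon\in(0,1)$. Put $t=t_n=\log n+(d-2-\varepsilon)\log\log n$ and $r=a_d^{-1}(t/n)$, with $n$ so large that $0<r<\pi/4$. The constants $c_j>0$ below depend only on $d$. Let $N$ be a Poisson variable with mean $n$, independent of the directions. Then $U_1,\dots,U_N$ form a Poisson process with intensity $n\sigma$. Call $v$ \emph{vacant} if $B(v,r)$ contains no point of this process, an event of probability $e^{-t}$.

Let $f(h)=\sigma(B(v',r)\setminus B(v,r))$, where $\gd{v-v'}=h\in(0,2r]$. After $\lceil2r/h\rceil\leq4r/h$ steps of length $h$ along a great circle, a cap of radius $r$ meets its initial position in a null set. Each step adds a set of measure at most $f(h)$, so $t/n\leq(4r/h)f(h)$. Hence $v$ and $v'$ are both vacant with probability $e^{-t-nf(h)}\leq e^{-t-th/(4r)}$.

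Let $V_u$ be the measure of the set of vacant points in $B(u,r)$. Then $\E V_u=e^{-t}t/n$, and
\[
\E V_u^2\leq\E V_u\int_0^{2r}e^{-th/(4r)}a_d'(h)\dd h\leq c_1(r/t)^{d-1}\,\E V_u .
\]
By \eqref{scaling} we have $(r/\pi)^{d-1}\leq t/n$. The Cauchy--Schwarz inequality therefore gives
\[
\PP(V_u>0)\geq(\E V_u)^2/\E V_u^2\geq c_2\,t^{d-1}e^{-t}.
\]

Choose a maximal set of centres $u$ whose mutual distances exceed $4r$. The caps $B(u,4r)$ cover the sphere, so by \eqref{scaling} there are at least $1/a_d(4r)\geq4^{1-d}n/t$ centres. The caps $B(u,2r)$ are disjoint, so the variables $V_u$ are independent. If $N\geq n$ and $S_n\leq r$, then no point is vacant. Thus, for large $n$,
\[
\PP(N\geq n)\,\PP(S_n\leq r)\leq\exp\left(-c_3\,n\,t^{d-2}e^{-t}\right)\leq\exp\left(-c_4(\log n)^\varepsilon\right).
\]
Since $\PP(N\geq n)\to1/2$, the probabilities $\PP(n\,a_d(S_n)\leq t_n)$ are summable along $n_k=\lceil e^{\sqrt k}\rceil$. By the Borel--Cantelli lemma, almost surely for all large $k$ and $n_{k-1}<n\leq n_k$,
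\[
n\,a_d(S_n)\geq n_{k-1}\,a_d(S_{n_k})>\frac{n_{k-1}}{n_k}\,t_{n_k}\geq t_n-O(1).
\]
The last step holds because $1-n_{k-1}/n_k=O(k^{-1/2})$ and $t_n\leq t_{n_k}=O(k^{1/2})$. Letting $\varepsilon\to0$ along a sequence proves \eqref{lower}. \qed

\end{document}
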